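\documentclass{article}
\usepackage{amsmath,amssymb}
\def\bz{{\bf Z}}
\def\bq{{\bf Q}}
\def\bc{{\bf C}}
\def\hx{\langle\!\langle x\rangle\!\rangle}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\val{{\rm val}}
\def\wt{\widetilde}
\newcommand{\st}[1]{\vskip5mm\noindent{\bf #1.} }
\newcommand{\pf}[1]{\vskip3mm\noindent{\it #1.} }
\begin{document}
\begin{center}
{\Large Hurwitz integrality of the $\tau$-functions\\[2mm] of the Painlev\'e equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
{\it Abstract}.
The Taylor series of a Painlev\'e $\tau$-function at a zero is shown to have the form $\sum c_nx^n/n!$, where the $c_n$ are polynomials with integer coefficients in the data of the equation. This holds for all six equations, and for $P_I$ it gives a sharpened form of the conjecture of Hone, Ragnisco and Zullo. The method treats the $\tau$-function as a Pl\"ucker coordinate. It also applies to the string equations and the Schlesinger systems, at zeros of any order.
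\vskip1cm

\section{Introduction}

A solution of the first Painlev\'e equation $u''=6u^2-\kappa x-\gamma$ with a pole at the origin depends on one further constant $g_3$:
\begin{equation}\label{u}
u={1\over x^2}+{\gamma\over10}x^2+{\kappa\over6}x^3+{g_3\over28}x^4+\cdots .
\end{equation}
Its $\tau$-function, defined by $u=-(\log\tau)''$ and $\tau=x+O(x^3)$, has the expansion
\begin{equation}\label{A}
\tau=\sum_{l,m,n\ge0}A_{l,m,n}\,\gamma^l\kappa^m(2g_3)^n\,{x^{4l+5m+6n+1}\over(4l+5m+6n+1)!}.
\end{equation}
For $\kappa=0$ this is the Weierstrass $\sigma$-function with $g_2=2\gamma$. Hone, Ragnisco and Zullo \cite{HRZ} conjectured that all the $A_{l,m,n}$ are integers (their $6\lambda$ is our $\kappa$). Such expansions were computed for $P_{II}$ and $P_{IV}$ in \cite{HZ}. Bonelli, Majtara and Tanzini \cite{BMT} obtained them for all the Painlev\'e equations, as blowup factors of four-dimensional gauge theories, and conjectured the same kind of integrality. The property is called Hurwitz integrality. It is evident at a point where $\tau\neq0$. At a zero, however, the recursion for the coefficients requires a new division at every step.

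The known results concern the autonomous case. \^Onishi \cite{On} proved the Hurwitz integrality of the $\sigma$-functions of plane curves, using their expansion in Schur functions \cite{Na}. For the Weierstrass function the optimal ring of coefficients is $\bz[g_2/2,6g_3]$; this was conjectured by Bunkova, and a proof is in \cite{Ko}. These arguments rest on an algebraic curve, which a Painlev\'e transcendent does not provide. To our knowledge the conjecture was open for each of the six equations.

In this paper we prove Hurwitz integrality for all the Painlev\'e equations at once, and we show that $A_{l,m,n}\in3^n\bz$. We also treat two classes of systems of higher order. The idea is taken from Yamada \cite{Ya}, who proved the integrality of the B\"acklund transforms of $\tau$-functions of type $A$ by identifying them with the Pl\"ucker coordinates of a frame. Where one Pl\"ucker coordinate vanishes, another does not. We normalize the frame by the latter, so that its entries obey regular equations, and we recover the vanishing $\tau$-function as a minor. For the Painlev\'e equations themselves the zeros are simple and this minor has size one.

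\section{The $\tau$-functions}

For a subring $R$ of a field $K$ of characteristic zero, put
$$
R\hx=\Big\{\sum_{n\ge0}c_n{x^n\over n!}\ \Big\vert\ c_n\in R\Big\}.
$$

\st{Lemma 1}
(i) $R\hx$ is a ring containing $R[[x]]$. It is closed under substitution of any of its elements with zero constant term.

\noindent
(ii) Let $Y\in K[[x]]^d$ satisfy $Y'=\Phi(Y)$, where $\Phi$ is a polynomial map with coefficients in $R\hx$. If $Y(0)\in R^d$, then $Y\in R\hx^d$.

\pf{Proof}
Part (i) follows from the rules of Leibniz and Fa\`a di Bruno. In (ii), $Y^{(n+1)}(0)$ is a polynomial over $R$ in the entries of $Y(0),\ldots,Y^{(n)}(0)$. $\Box$
\vskip5mm

We use the master equation of Cosgrove and Scoufis \cite{CS}. Let $M(P,Q)=m_0+m_1Q+m_2P$, let $F(P,Q)$ be a polynomial of degree three with cubic part $F_3$, and put $G(t)=F_3(1,t)$. The equation is
\begin{equation}\label{sigma}
\big(G(t)\sigma''\big)^2=M(\sigma',t\sigma'-\sigma)^2-4F(\sigma',t\sigma'-\sigma),
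\qquad {d\log\tau\over dt}={\sigma\over G}.
\end{equation}
The $\sigma$-form of every Painlev\'e equation is of this type. The term $M^2$ could be absorbed in $F$; we keep it in order to control the prime 2.

Let $\sigma$ have a pole at a point $t_0$ with $G_0=G(t_0)\ne0$. Comparison of the leading terms shows that the pole is simple, with residue $G_0$. Put $t=t_0+G_0x$ and $y(x)=\sigma(t)$. Then $y$ satisfies an equation of the same type, with $M$ and $F$ replaced by
\begin{equation}\label{shift}
G_0\,M\Big({P\over G_0},Q+{t_0P\over G_0}\Big),\qquad
G_0^2\,F\Big({P\over G_0},Q+{t_0P\over G_0}\Big).
\end{equation}
In the second expression the coefficient of $P^3$ is 1. All the other coefficients in (\ref{shift}) are polynomials over $\bz$ in $t_0$ and the old coefficients. It is therefore enough to study
\begin{equation}\label{master}
(gy'')^2=M(P,Q)^2-4F(P,Q),\qquad P=y',\quad Q=xy'-y,
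\end{equation}
where
$$
F=P^3+a_1P^2Q+a_2PQ^2+a_3Q^3+\sum_{i+j\le2}f_{ij}P^iQ^j,\qquad
g=1+a_1x+a_2x^2+a_3x^3 .
$$
Let $R_0$ be the polynomial ring over $\bz$ in the $m_i$, $a_i$, $f_{ij}$ and one more variable $h$.

\st{Lemma 2}
Equation (\ref{master}) has a unique solution of the form
$$
y={1\over x}+h-{m_2\over2}+\sum_{k\ge1}y_kx^k,
$$
and $y_k\in R_0\otimes\bq$. Uniqueness persists when the variables are specialized in a field of characteristic zero.

\pf{Proof}
In $(gy'')^2+4F-M^2$ the coefficients of $x^{-6}$ and $x^{-5}$ vanish identically. For $k\ge1$, the coefficient of $x^{k-5}$ is $4k(k+2)y_k$ plus a polynomial in $y_1,\ldots,y_{k-1}$ over $R_0\otimes\bq$. $\Box$
\vskip5mm

The $\tau$-function of this solution is defined by $\tau'/\tau=y/g$ and $\tau=x+O(x^2)$.

\st{Examples 1}
The forms of $P_{IV}$ and $P_V$ given by Jimbo and Miwa \cite{JM} are (\ref{sigma}) with
$$
M=2Q,\quad F=P(P+2\theta_0)(P+2\theta_\infty),
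$$
$$
M=e_1P-Q,\quad F=P^2Q+e_2P^2+e_3P+e_4,
$$
respectively, where the $e_i$ are the elementary symmetric functions of the four parameters of $P_V$. The cubic part $F_3$ is $PQ(Q-P)$ for $P_{VI}$, $P^2Q$ for $P_{III}$, and $P^3$ for $P_{II}$.

For $P_I$ take (\ref{master}) with
\begin{equation}\label{PI}
M=0,\quad h=0,\quad F=P^3-{\gamma\over2}P-{\kappa\over2}Q+{g_3\over4}.
\end{equation}
Then $u=-y'$ is the solution (\ref{u}), and
$$
\tau=x-\gamma{x^5\over5!}-6\kappa{x^6\over6!}-6g_3{x^7\over7!}-9\gamma^2{x^9\over9!}
-84\gamma\kappa{x^{10}\over10!}-(294\kappa^2+36\gamma g_3){x^{11}\over11!}+\cdots .
$$
\vskip3mm

We next recall the $\tau$-functions of the universal Grassmann manifold \cite{SW}. A point of it is a subspace $W\subset K((z^{-1}))$ with a basis
$$
w_i=z^{d_i}\big(1+O(z^{-1})\big)\quad(i\ge0),\qquad d_0<d_1<\cdots,\qquad d_i=i\ \ (i\gg0).
$$
For a partition $\lambda$, the Pl\"ucker coordinate $\xi_\lambda(W)$ is the determinant whose $(i,j)$ entry is the coefficient of $z^{j-\lambda_{j+1}}$ in $w_i$. Here $0\le i,j<n$, and $n$ is any sufficiently large integer. One puts
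$$
\tau_W(t_1,t_2,\ldots)=\sum_\lambda\xi_\lambda(W)S_\lambda(t),
$$
where $S_\lambda$ is the Schur function with power sums $kt_k$. The order of the zero of $\tau_W(x,0,0,\ldots)$ at $x=0$ is $\sum_i(i-d_i)$. We need two standard facts \cite{Ma,SW}. First, every partial derivative of $S_\lambda$ at $t=0$ is zero or a character value of a symmetric group, and hence an integer. Second,
\begin{equation}\label{gauge}
\tau_{\eta W}=\exp\Big(\sum_kc_kt_k\Big)\tau_W\qquad\hbox{for}\quad\eta=\exp\Big(\sum_{k\ge1}c_kz^{-k}/k\Big).
\end{equation}

Finally, consider a solution $A_1(t),\ldots,A_n(t)$ of the Schlesinger system of rank $N$, which is the compatibility condition of
\begin{equation}\label{schl}
{\partial Y\over\partial z}=\sum_i{A_i\over z-t_i}Y,\qquad
{\partial Y\over\partial t_i}=-{A_i\over z-t_i}Y,\qquad
Y=\Big(1+\sum_{k\ge1}Y_kz^{-k}\Big)z^\Theta .
\end{equation}
Here $\Theta=\sum A_i$ is diagonal. As in \cite{JM}, we assume that no two eigenvalues of $\Theta$, or of any one $A_i$, differ by an integer. The $\tau$-function is defined by
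$$
d\log\tau=\sum_{i<j}{\rm tr}(A_iA_j)\,d\log(t_i-t_j).
$$
It is holomorphic on the universal cover $X$ of $\{t_i\ne t_j\}\subset\bc^n$, and the poles of the $A_i$ lie on its zero set \cite{Mal}.

\section{The integrality theorems}

We first treat (\ref{master}) when the right hand side is a square on the line $P=0$. The transformation $y\mapsto\wt y$ below is a form of Okamoto's contiguity relation \cite{Ok}.

\st{Proposition 1}
Let $\cO$ be a subring of $K$, and let
$$
N=n_0+n_1Q+n_2P,\qquad q=P^2+a_1PQ+a_2Q^2+b_1P+b_2Q+b_0
$$
have coefficients in $\cO$. Put $g=1+a_1x+a_2x^2$. Let $y=x^{-1}+c+O(x)$ solve $(gy'')^2=N^2-4Pq$, and assume that $c+n_2/2\in\cO$. Then $\tau\in\cO\hx$.

\pf{Proof}
Put $\delta=g\,d/dx$ and $D=\partial_P+x\partial_Q$. Since $Q'=xP'$, every polynomial $H(P,Q)$ satisfies $\delta H=(\delta P)\,DH$. We write
$$
\nu=n_2+n_1x,\qquad b=b_1+b_2x,\qquad r(y)=a_2y^2-b_2y+b_0 .
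$$
Substitution of $Q=xP-y$ gives
$$
N=\nu P-n_1y+n_0,\qquad q=P(gP-g'y+b)+r(y),\qquad Dq=2gP-g'y+b .
$$

Define $\varphi=(\delta P+N)/(2P)$. Then $\delta P=2P\varphi-N$, and the equation becomes
\begin{equation}\label{quad}
P\varphi^2-N\varphi+q=0 .
\end{equation}
Applying $\delta$ and dividing by $\delta P\ne0$, we get $\delta\varphi=-\varphi^2+\nu\varphi-Dq$.

Now put $\wt y=y+\varphi$, $\wt P=\wt y'$ and $\wt Q=x\wt P-\wt y$. The formula for $\delta\varphi$ gives the first of the following relations, and (\ref{quad}) then gives the second:
\begin{equation}\label{sumprod}
g(P+\wt P)=-\varphi^2+\nu\varphi+g'y-b,\qquad gP\wt P=r(y)+(n_1y-n_0)\varphi .
\end{equation}
Eliminate $gP$ from them and substitute $y=\wt y-\varphi$. The result is
\begin{equation}\label{quad2}
\ell\varphi^2-\wt N\varphi+\wt q=0,
\end{equation}
where $\wt q=q(\wt P,\wt Q)$ and
$$
\ell=\wt P+a_2-n_1,\qquad\wt N=(n_2-a_1)\wt P+(n_1-2a_2)\wt Q+n_0-b_2 .
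$$
From now on $D$ acts on the variables $\wt P,\wt Q$. Put $\wt\nu=D\wt N=\nu-g'$. The first relation in (\ref{sumprod}) gives
\begin{equation}\label{ric}
\delta\varphi=g\wt P-gP=\varphi^2-\wt\nu\varphi+D\wt q .
\end{equation}
Applying $\delta$ to (\ref{quad2}) and using (\ref{ric}), we find $(\delta\wt P+2\ell\varphi-\wt N)\,\delta\varphi=0$. The expansion of $y$ gives
$$
\varphi=-{1\over x}-a_1+{n_2\over2}+O(x),
$$
so $\delta\varphi\neq0$. Put $\omega=\ell\varphi$. By (\ref{quad2}) and (\ref{ric}) we obtain the closed polynomial system
\begin{equation}\label{reg}
\delta\wt y=g\wt P,\qquad\delta\wt P=\wt N-2\omega,\qquad\delta\omega=\wt q-\wt\nu\omega+\ell\,D\wt q .
\end{equation}

The pole of $\varphi$ cancels that of $y$, so $\wt y$, $\wt P$ and $\wt Q$ are power series. By (\ref{quad2}), $\omega=\wt N-\wt q/\varphi$ is also a power series, and hence $\ell=\omega/\varphi$ vanishes at $x=0$. The initial values are
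$$
\wt y(0)=c+{n_2\over2}-a_1,\qquad\wt P(0)=n_1-a_2,\qquad\omega(0)=\wt N(0),
$$
and they lie in $\cO$. Since $1/g\in\cO[[x]]$, Lemma 1 shows that $\wt y,\wt P,\omega\in\cO\hx$. The same holds for the series $\wt\tau$ defined by $\delta\wt\tau=\wt y\wt\tau$ and $\wt\tau(0)=1$.

The quotient $\chi=\tau/\wt\tau$ satisfies $\delta\chi=-\varphi\chi$. By (\ref{ric}),
$$
\delta^2\chi=-\wt\nu\,\delta\chi-(D\wt q)\chi,\qquad\chi(0)=0,\quad\delta\chi(0)=1 .
$$
Lemma 1 gives $\chi\in\cO\hx$, and so $\tau=\wt\tau\chi\in\cO\hx$. $\Box$
\vskip5mm

Our main results are the following two theorems.

\st{Theorem 1}
The $\tau$-function of the solution in Lemma 2 belongs to $R_0\hx$.

\st{Theorem 2}
The $\tau$-function (\ref{A}) of $P_I$ belongs to $\bz[\gamma,\kappa,6g_3]\hx$. Equivalently, $A_{l,m,n}$ is an integer divisible by $3^n$.
\vskip5mm

For systems of higher order we have two further results. Let $r\ge2$ and $s\ge1$ be coprime integers, and let
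$$
T=k(z){d\over dz}+a(z),\qquad k\in K[z,z^{-1}],\quad\deg k\le s,\quad a=z^s\big(1+O(z^{-1})\big).
$$
Suppose that a point $W$ of the Grassmann manifold satisfies $z^rW\subset W$ and $TW\subset W$. For $j\in\bz/r\bz$, choose a monic $f_j\in W$ whose degree $e_j$ is the least one congruent to $j$ modulo $r$. The elements $z^{rn}f_j$ $(n\ge0)$ have distinct degrees, and every degree in $W$ occurs among them. They therefore form a basis of $W$, and
$$
Tf_j=\sum_i\Omega_{ji}(z^r)f_i
$$
for some matrix $\Omega$ of polynomials.

\st{Theorem 3}
Let $R$ be the ring generated by $1/r$ and the coefficients of $k$ and $\Omega$. There are constants $c_i\in K$ such that all the partial derivatives of $\exp(-\sum c_it_i)\,\tau_W$ at $t=0$ belong to $R$.

\st{Theorem 4}
Let $\tau$ be the $\tau$-function of a Schlesinger system as in Section 2, and let $t^0$ be any point of $X$. Then all the partial derivatives of $\tau$ at $t^0$ lie in one finitely generated subring of $\bc$.
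\vskip5mm

The four theorems are proved in Section 4. Theorem 1 applies to the Painlev\'e equations as follows.

\st{Corollary}
Let $\sigma$ solve (\ref{sigma}), with a pole at a point $t_0$ where $G_0\ne0$. Write
$$
\sigma={G_0\over t-t_0}+h-{m_2+m_1t_0\over2}+O(t-t_0).
$$
Let $R$ be the ring generated by $t_0$, $h$ and the coefficients of $M$ and $F$. Put $x=(t-t_0)/G_0$ and normalize $\tau=x+O(x^2)$. Then $\tau\in R\hx$. The same integrality holds in the time variable $\theta$ defined by $dt/d\theta=G(t)$ and $t(0)=t_0$.

\pf{Proof}
The first assertion is Theorem 1, specialized by (\ref{shift}). For the second, we have $dx/d\theta=g(x)$, and both parts of Lemma 1 apply. $\Box$

\section{Proof of the Theorems}

\noindent{\it Proof of Theorem 1.}
By Lemma 2 the derivatives of $\tau$ at 0 lie in $R_0\otimes\bq$. Fix a prime $p$. For an element of $R_0\otimes\bq$, let $\val$ be the least $p$-adic order of its coefficients. Extend this valuation to an algebraic closure $K$ of the fraction field, and let $\cO$ be the valuation ring. It suffices to prove that $\tau\in\cO\hx$ for every $p$. We do this by two changes of variables, which lead to Proposition 1. Put $c=h-m_2/2$.

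The first change removes $a_3$. Let $\rho$ be a root of the polynomial $F_3(-\rho,1)$. Its leading coefficient is $-1$, so $\rho\in\cO$. Put
$$
\hat x={x\over1+\rho x},\qquad y(x)=(1+\rho x)\,\hat y(\hat x).
$$
A direct calculation gives
$$
P=\hat P-\rho\hat Q,\qquad Q=\hat Q,\qquad y''=(1+\rho x)^{-3}\,{d^2\hat y\over d\hat x^2}.
$$
Replace $M$ and $F$ by $M(P-\rho Q,Q)$ and $F(P-\rho Q,Q)$. The new polynomial $g$ is $\hat g(\hat x)=(1+\rho x)^{-3}g(x)$. Hence $\hat y$ satisfies the new equation (\ref{master}), and $y\,dx/g=\hat y\,d\hat x/\hat g$. It follows that $\tau(x)=\hat\tau(\hat x)$. The coefficient $m_2$ is unchanged, and $c$ becomes $c-2\rho$. By Lemma 1 we may therefore assume that $a_3=0$, that all the coefficients are in $\cO$, and that $c+m_2/2\in\cO$.

The discriminant of the original form $F_3$ contains the monomial $a_1^2a_2^2$ with coefficient 1, so it is a unit of $\cO$. It is invariant under the substitution above, after which it equals $a_2^2(a_1^2-4a_2)$. Thus $a_1^2-4a_2$ is now a unit.

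For the second change, write
$$
M=m_1Q+\mu(P),\qquad F=\alpha(P)Q^2+\beta(P)Q+\epsilon(P).
$$
The discriminant of $M^2-4F$ with respect to $Q$ is 16 times
$$
\beta^2-4\alpha\epsilon+m_1^2\epsilon+\alpha\mu^2-m_1\mu\beta .
$$
This is a polynomial of degree four in $P$ over $\cO$, with leading coefficient $a_1^2-4a_2$. It therefore has a root $\zeta\in\cO$.

On the line $P=\zeta$ the polynomial $M^2-4F$ is a square in $K[Q]$. So there is an $m\in K[Q]$ of degree at most one such that
$$
m^2+M(\zeta,Q)\,m+F(\zeta,Q)=0 .
$$
By Gauss's lemma, $m\in\cO[Q]$. Hence $m^2+Mm+F=(P-\zeta)q$ for some $q\in\cO[P,Q]$, whose quadratic part is $P^2+a_1PQ+a_2Q^2$. With $N=M+2m$ we obtain
$$
M^2-4F=N^2-4(P-\zeta)q ,
$$
and the coefficient of $P$ in $N$ is $m_2$.

Now replace $y$ by $y-\zeta x$. This replaces $P$ by $P-\zeta$ and does not change $Q$ or $c$. It divides $\tau$ by $\exp\int_0^x\zeta x\,dx/g$, which belongs to $\cO\hx$ by Lemma 1. Proposition 1 applies to the new equation, and the theorem follows. $\Box$

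\pf{Proof of Theorem 2}
We first prove that $\tau\in\bz[\gamma,\kappa,2g_3]\hx$. The role of Proposition 1 is played here by a Darboux transformation. The equation $\psi''=2u\psi$ has a formal solution
$$
\psi={1\over x}\Big(1+{\gamma\over20}x^4+{\kappa\over30}x^5+{g_3\over252}x^6+\cdots\Big).
$$
Indeed, the only resonance is at $x^3$ in the bracket, and (\ref{u}) shows that it is unobstructed. Put $w=\psi'/\psi$, $v=u-w'$ and $\chi=1/\psi$. Then
$$
u=w^2-v,\qquad w'=w^2-2v,\qquad\chi''=2v\chi,
$$
$$
v=-{\gamma\over2}x^2-{\kappa\over2}x^3-{g_3\over12}x^4+\cdots .
$$
Let $U=\kappa x+\gamma$. Substituting $u=w^2-v$ into $u''=6u^2-U$, we get
$$
v''=2v^2-4wv'-4w^2v+U .
$$
Define
$$
V=v''-6v^2+U=2U-4(v^2+wv'+w^2v).
$$
Differentiation of the last expression gives
$$
V'=2\kappa-4w\,(v''+2wv'+2w^2v-4v^2)=2\kappa-2wV .
$$
In other words, $(V/\chi^2)'=2\kappa/\chi^2$.

Let $\chi_0$ solve $\chi_0''=2v\chi_0$ with $\chi_0(0)=1$ and $\chi_0'(0)=0$. Then $(\chi_0/\chi)'=-1/\chi^2$, so $V+2\kappa\chi\chi_0$ is a constant multiple of $\chi^2$. The expansion $V=-2\kappa x-g_3x^2+O(x^3)$ shows that the constant is $-g_3$. With $\vartheta=\chi^2/2$ we arrive at the system
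$$
v''=6v^2-\kappa x-\gamma-2\kappa\chi\chi_0-2g_3\vartheta,\qquad
\chi''=2v\chi,\qquad\chi_0''=2v\chi_0,\qquad\vartheta'=\chi\chi' .
$$
All its initial values are 0 or 1. By Lemma 1, $v$ and $\chi$ belong to $\bz[\gamma,\kappa,2g_3]\hx$. So does $\wt\tau=\tau/\chi$, because $(\log\wt\tau)''=-v$ and $\wt\tau=1+O(x^2)$. Hence $\tau=\wt\tau\chi$ belongs to this ring.

It remains to treat the prime 3. Define $\val$, $K$ and $\cO$ as in the previous proof, for $p=3$ and the polynomial ring $\bz[\gamma,\kappa,6g_3]$. Thus $\val(g_3)=-1$. Let $\zeta$ be a root of $\zeta^3-\gamma\zeta/2+g_3/4$. Then $\val(\zeta)=-1/3$. By (\ref{PI}), the series $y-\zeta x$ solves (\ref{master}) with $M=0$, $h=0$ and
$$
F=P^3+3\zeta P^2+\Big(3\zeta^2-{\gamma\over2}\Big)P-{\kappa\over2}Q .
$$
These coefficients lie in $\cO$, so Theorem 1 gives $e^{-\zeta x^2/2}\tau\in\cO\hx$.

The derivative of order $2k$ of $e^{\zeta x^2/2}$ at 0 is $(2k-1)!!\,\zeta^k$. Its valuation is at least $\lfloor(k+1)/3\rfloor-k/3\ge-1/3$. By the Leibniz rule, $\val(\tau^{(n)}(0))\ge-1/3$ for all $n$. But $\tau^{(n)}(0)$ lies in $\bq[\gamma,\kappa,g_3]$, where $\val$ takes integer values. Hence $\val(\tau^{(n)}(0))\ge0$. $\Box$

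\pf{Proof of Theorem 3}
Put $\eta=z^{-e_0}f_0$ and $f_j=z^{e_j}\eta\,v_j$. Then $v_0=1$ and $v_j=1+O(z^{-1})$. The definition of $\Omega$ becomes the following equation for the column vector $v=(v_j)$:
\begin{equation}\label{v}
z^{-s}k\,v'+\Lambda v=Bv,
\end{equation}
where
$$
\Lambda=z^{-s}\Big(a+k{\eta'\over\eta}\Big),\qquad
B_{ji}=z^{-s}\Big(\Omega_{ji}(z^r)z^{e_i-e_j}-\delta_{ji}{e_jk\over z}\Big).
$$
The series $Tf_j$ is monic of degree $e_j+s$. The terms $\Omega_{ji}(z^r)f_i$ have distinct degrees modulo $r$. So none of them has degree above $e_j+s$, and only the term with $i=j+s$ attains this degree. It follows that $B$ has entries in $R[z^{-1}]$ and that $B=C+O(z^{-1})$, where $(Cv)_j=v_{j+s}$.

Write $v={\bf1}+\sum_{n\ge1}v^{(n)}z^{-n}$ and $\Lambda=1+\sum_{n\ge1}\Lambda_nz^{-n}$, where ${\bf1}=(1,\ldots,1)^t$. Assume that $v^{(i)}\in R^r$ and $\Lambda_i\in R$ for $i<n$. The coefficient of $z^{-n}$ in (\ref{v}) gives
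$$
(C-1)v^{(n)}-\Lambda_n{\bf1}\in R^r .
$$
Summing the entries, we get $r\Lambda_n\in R$, and hence $\Lambda_n\in R$. Therefore $v^{(n)}_{j+s}-v^{(n)}_j\in R$ for every $j$. Since $v^{(n)}_0=0$ and $s$ generates $\bz/r\bz$, we get $v^{(n)}\in R^r$.

By induction, the basis $z^{rn+e_j}v_j$ of $\eta^{-1}W$ has all its coefficients in $R$. The Pl\"ucker coordinates $\xi_\lambda(\eta^{-1}W)$ are minors of this frame, so they lie in $R$. The theorem follows from (\ref{gauge}) and the integrality of the derivatives of $S_\lambda$. $\Box$

\pf{Proof of Theorem 4}
We use two known results.

(a) \cite{Mal}. Where the solution is regular, let $\cE_t$ be the bundle on ${\bf P}^1$ defined as follows. Its sections are the rows $v(z)Y(z,t)$ with $v$ holomorphic, and near $z=\infty$ it is trivialized by multiplication by $z^{-\Theta}$. These bundles, with their trivializations at $\infty$ and their connections, extend to a holomorphic family of degree zero over all of $X$.

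For an integer diagonal matrix $D$ of trace zero, let $\cE^D_t$ be obtained by replacing $\Theta$ with $\Theta+D$. The set of $t$ where $\cE^D_t$ is trivial is open. On this set the bundle defines a holomorphic solution $A_i^D$, $Y^D$ of (\ref{schl}), the Schlesinger transform. Its $\tau$-function $\tau^D$ has no zeros there.

(b) \cite[Theorem 4.1]{JM}. Where both solutions are defined, $\tau/\tau^D$ is a constant multiple of a determinant $\Delta$. The entries of $\Delta$ are polynomials over $\bz$ in the entries of finitely many of the $Y^D_k$.

We claim that $\cE^D_{t^0}$ is trivial for some $D$. The meromorphic sections of $\cE_{t^0}$ with poles only at $\infty$ form a free $\bc[z]$-module of rank $N$. The trivialization at $\infty$ embeds it in $\bc((z^{-1}))^N$. Let ${\bf e}_1,\ldots,{\bf e}_N$ be the standard basis, and order the monomials $z^k{\bf e}_a$ first by $k$ and then by $a$. For each $a$, choose an element with leading term $z^{d_a}{\bf e}_a$ and with $d_a$ minimal. These elements form a basis of the module.

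By finitely many subtractions we can remove from each of them every non-leading monomial $z^k{\bf e}_b$ with $k\ge d_b$. They are then the rows of a matrix
$$
\big(1+O(z^{-1})\big)z^D,\qquad D={\rm diag}(d_1,\ldots,d_N).
$$
We have ${\rm tr}\,D=0$ because the bundle has degree zero. These rows trivialize $\cE^D_{t^0}$, which proves the claim.

By (b) and continuity, $\tau=c\,\Delta\tau^D$ near $t^0$ for a constant $c$. Take $k_0$ so large that $\Delta$ involves only the $Y^D_k$ with $k\le k_0$. Consider the ring generated over $\bz$ by $c$, $\tau^D$, the $t_i$, the $(t_i-t_j)^{-1}$, the entries of the $A_i^D$, and the entries of $Y_1^D,\ldots,Y_{k_0}^D$. It consists of functions holomorphic at $t^0$, and it contains $\tau$. It is stable under every $\partial/\partial t_i$. This follows from the Schlesinger equations, the definition of $\tau^D$, and the relations
$$
{\partial Y^D_k\over\partial t_i}=-A^D_i\sum_{j=0}^{k-1}t_i^{k-1-j}Y^D_j\qquad(Y^D_0=1),
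$$
which are read off from (\ref{schl}). Evaluation at $t^0$ gives the required ring. $\Box$

\section{Remarks}

\noindent{\bf Remark 1.}
None of the three generators in Theorem 2 can be replaced by a proper integer multiple. For $\gamma$ and $6g_3$ this is seen from the terms $x^5$ and $x^7$ in Examples 1. A multiple $d\kappa$ would require both $d\mid6$ and $d^2\mid294$. At $\kappa=0$ the theorem reduces to Bunkova's statement for the Weierstrass function.

\st{Remark 2}
The ring in the Corollary is generated by $t_0$, $h$ and the coefficients of the $\sigma$-form itself. The parameters of a B\"acklund transformation enter only in the proof, through $\rho$, $\zeta$ and $m$. In \cite{HZ,BMT} each equation has its own scaling and its own elementary prefactor. Except for $P_I$, we have not compared the powers of 2 and 3 in those normalizations with ours, and we do not claim that $R_0$ is optimal at these two primes.

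\st{Remark 3}
For $k=\kappa z^{1-r}/r$ one has $[T,z^r]=\kappa$. The conditions of Theorem 3 are then those of Kac and Schwarz \cite{KS} for the $(r,s)$ string equation, and $r=2$ gives the first Painlev\'e hierarchy. For $k=0$ one recovers the algebro-geometric situation of \cite{Na,On}, where \^Onishi's result is more precise at the primes dividing $r$. The passage from an integral frame to an integral series is his. The recursion for (\ref{v}) is the classical formal diagonalization at an irregular singular point \cite{Wa}. When $k\ne0$, recovering $\eta$ from $\Lambda$ requires an integration, which may introduce infinitely many primes into the denominators. By (\ref{gauge}) these affect only the exponential factor of $\tau_W$.

\st{Remark 4}
In Theorem 4 the ring depends on the transformation $D$ chosen at $t^0$. The choice of $D$ is a form of the permutation lemma used by Bolibruch in the Riemann--Hilbert problem. We do not know an intrinsic description of the ring, comparable to $R_0$, for Schlesinger systems of higher rank.

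\end{document}
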